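\documentclass[11pt,a4paper]{article}
\pdfoutput=1
\usepackage{jcappub}
\usepackage{amsmath,amssymb,amsfonts,mathtools}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Mp}{M_{\text{Pl}}}
\newcommand{\bp}{\bar{\partial}}

\title{The General Well-Tempered Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We solve the Well-Tempering condition, under which a de Sitter solution has a curvature independent of the vacuum energy, in the full Horndeski theory, without assuming a shift symmetry or a form for the kinetic term. The functions $G_4$ and $G_5$ and the history of the scalar at each vacuum energy may be chosen freely, and $G_3$ and $K$ then follow from a single quadrature. Every well-tempered theory is locally of this form. On all of these vacua the kineticity and braiding obey $\alpha_K/(\alpha_K+3\alpha_B)\propto a^{-3}$, and at linear order the expansion rate responds to matter and to a shift of the vacuum energy with the same coupling. We also bound the rate at which any stable cubic theory can absorb vacuum energy. An explicit example is ghost-free, gradient-stable, subluminal and attracting for every vacuum energy, and shows that the limiting rate is sharp.
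}

\begin{document}
\maketitle

\section{Introduction}

The curvature of the present universe is far smaller than the vacuum energy of known particles would suggest. A bare cosmological constant can cancel the excess, but it has to be readjusted whenever the vacuum energy changes, as it does at a phase transition. It would be preferable for a field to make the adjustment dynamically. Weinberg's theorem excludes this, under broad assumptions, if the field settles to a constant value~\cite{Weinberg}.

Self-tuning models avoid the theorem by letting a scalar evolve forever. They are usually built in Horndeski theory, the general scalar-tensor theory with second order field equations~\cite{Horndeski,KYY}. In the Fab-Four~\cite{Fab4,Fab4long} and its de Sitter version~\cite{MNL}, the scalar equation becomes an identity on the desired geometry. Appleby and Linder proposed an alternative, called well-tempering, in which the scalar equation remains non-trivial but becomes proportional to one of the gravitational equations~\cite{AL}. The models that do this are the solutions of a nonlinear partial differential equation for the Horndeski functions, known as the degeneracy condition.

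Emond, Li, Saffin and Zhou~\cite{ELSZ} studied this condition for $K=X-V(\phi)$, $G_4=G_4(\phi)$ and $G_5=0$, and obtained a family of functions $G_3$ by resumming a Taylor series. Other solutions were later found from ans\"atze and series expansions~\cite{Variations,Expansion,Scales}. The most complete results known to us assume a shift symmetry, broken only by a linear potential. In that setting Bernardo solved the cubic theory in terms of one free function of $X$~\cite{Bernardo}, and Bernardo, Said, Caruana and Appleby gave an implicit solution that also allows $G_4(X)$ and teleparallel terms~\cite{Tele}. Without the symmetry only particular solutions appear to be known, and the complete solution space is explicitly left open in Ref.~\cite{Variations}. Stability is a further difficulty: the model examined in detail there develops a gradient instability at late times when its Planck mass is kept realistic.

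In this paper we find the general solution of the degeneracy condition, with all four Horndeski functions depending on both $\phi$ and $X$. The idea is to use the vacuum energy itself as a coordinate on the phase space of the scalar, after which the condition can be integrated. Besides $G_4$ and $G_5$, the solution contains a free function of two variables. The family of Ref.~\cite{ELSZ} turns out to lie on an exceptional branch, which has an exact de Sitter solution at only one value of the vacuum energy. We show that it cannot stably screen any other value if the Planck mass stays bounded above and away from zero. The general solution also lets us calculate the linear response of every well-tempered vacuum, and construct one that is stable for all future time.

Section~\ref{sec:construct} derives the general solution. Section~\ref{sec:properties} treats the response to sources and the limits imposed by gradient stability. Section~\ref{sec:example} analyses an example, including matter and phase transitions, and section~\ref{sec:conclusions} contains our conclusions.

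\section{Constructing all well-tempered models}
\label{sec:construct}

\subsection{Theoretical set-up}

We consider matter minimally coupled to the Horndeski Lagrangian
\begin{align}
\mathcal{L}_H ={}& K-G_3\Box\phi+G_4R+G_{4,X}\big[(\Box\phi)^2-(\nabla_\mu\nabla_\nu\phi)^2\big]+G_5G^{\mu\nu}\nabla_\mu\nabla_\nu\phi\nonumber\\
&-\tfrac16G_{5,X}\big[(\Box\phi)^3-3\Box\phi(\nabla_\mu\nabla_\nu\phi)^2+2(\nabla_\mu\nabla_\nu\phi)^3\big]\;,
\end{align}
where $K$ and the $G_i$ depend on $\phi$ and $X=-\frac12\nabla^\mu\phi\nabla_\mu\phi$. The metric is $\dd s^2=-N^2\dd t^2+a^2\dd\mathbf{x}^2$, and the scalar is homogeneous and rolling. Using $\phi\to-\phi$ if necessary, we take $v\coloneqq\dot\phi/N=\sqrt{2X}>0$. All functions are smooth on an open subset of the $(\phi,v)$ half-plane, and the subscripts $\phi$, $v$, $X$ and $H$ on them denote partial derivatives.

After integration by parts the Lagrangian becomes $Na^3\ell(\phi,v,H)$, where $H=\dot a/(Na)$ and $\ell$ is a cubic polynomial in $H$~\cite{Fab4long}. Choosing any $\Gamma(\phi,v)$ with $\Gamma_v=G_3$, we have
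\begin{subequations}\label{eq:ell}
\begin{align}
\ell&=K-v\Gamma_\phi+3H(vG_3-\Gamma)+\hat\ell\;,\\
\hat\ell&\coloneqq-6HvG_{4,\phi}-6H^2\big(G_4-2XG_{4,X}+XG_{5,\phi}\big)+2H^3vXG_{5,X}\;.
\end{align}
\end{subequations}
Let $\rho$ and $P$ be the total density and pressure of the sources, including the vacuum energy $\rho_\Lambda$, so that $\dot\rho=-3H(\rho+P)$. Varying $N$, $a$ and $\phi$, and then setting $N=1$, gives
\begin{subequations}
\begin{align}
\mathcal{E}\coloneqq v\ell_v+H\ell_H-\ell&=-\rho\;,\label{eq:friedmann}\\
\mathcal{P}\coloneqq\ell-H\ell_H-\frac13\frac{\dd\ell_H}{\dd t}&=-P\;,\label{eq:pressure}\\
\frac{\dd\ell_v}{\dd t}+3H\ell_v-\ell_\phi&=0\;.\label{eq:scalar}
\end{align}
\end{subequations}
On inserting eq.~\eqref{eq:ell}, $\mathcal{E}$ and $\mathcal{P}$ reproduce term by term the standard expressions of Ref.~\cite{KYY}. The sum of the first two equations is the Hubble equation,
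\begin{equation}\label{eq:hubble}
\frac{\dd\ell_H}{\dd t}=3v\ell_v+3(\rho+P)\;.
\end{equation}
The effective Planck mass, kineticity and braiding of Ref.~\cite{BS} are second derivatives of $\ell$,
\begin{equation}\label{eq:alphas}
M_*^2=-\frac{\ell_{HH}}{6}\;,\qquad \alpha_K=\frac{v^2\ell_{vv}}{H^2M_*^2}\;,\qquad \alpha_B=\frac{v\ell_{vH}}{3HM_*^2}\;,
\end{equation}
and we assume $M_*^2>0$ whenever we use them. We shall also need
\begin{equation}
D\coloneqq\alpha_K+\tfrac32\alpha_B^2\;,\qquad \Theta\coloneqq-\tfrac16\mathcal{E}_H=HM_*^2\big(1-\tfrac12\alpha_B\big)\;.
\end{equation}

We now fix a constant $h>0$ and define four functions of $(\phi,v)$:
\begin{equation}\label{eq:defs}
L\coloneqq\ell|_{H=h}\;,\qquad \Pi\coloneqq\ell_H|_{H=h}\;,\qquad \Lambda\coloneqq L-vL_v-h\Pi\;,\qquad Z\coloneqq3L_v-\Pi_\phi\;.
\end{equation}
For $H=h$ and $\rho=-P=\rho_\Lambda$, the Friedmann, Hubble and scalar equations are respectively
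\begin{equation}\label{eq:onshell}
\Lambda=\rho_\Lambda\;,\qquad \Pi_v\,\dot v=vZ\;,\qquad L_{vv}\,\dot v=\Lambda_\phi-hZ\;.
\end{equation}
The degeneracy condition requires the last two to be proportional, $\Pi_v(\Lambda_\phi-hZ)=vZL_{vv}$. Since
\begin{equation}\label{eq:Lambdav}
\Lambda_v=-vL_{vv}-h\Pi_v=-\frac{h^2M_*^2}{v}(\alpha_K+3\alpha_B)\;,
\end{equation}
it can be written as
\begin{equation}\label{eq:degeneracy}
\Pi_v\Lambda_\phi+Z\Lambda_v=0\;.
\end{equation}
Following Ref.~\cite{Variations}, we call a theory \emph{well-tempered} on an open set if eq.~\eqref{eq:degeneracy} holds there with
\begin{equation}\label{eq:nondeg}
\Pi_v\neq0\;,\qquad L_{vv}\neq0\;,\qquad \dd\Lambda\neq0\;.
\end{equation}
These inequalities say that both evolution equations contain $\ddot\phi$, and that the scalar remains in the Friedmann constraint, where it can cancel $\rho_\Lambda$.

\subsection{The general solution}
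\label{sec:general}

Suppose that the theory is well-tempered near some point. Then $\Lambda_v\neq0$, since otherwise eq.~\eqref{eq:degeneracy} would give $\dd\Lambda=0$. We may therefore replace the coordinate $v$ by $\lambda=\Lambda(\phi,v)$. The partial derivatives in the coordinates $(\phi,\lambda)$ are
\begin{equation}
\bp_\phi=\partial_\phi-\frac{\lambda_\phi}{\lambda_v}\,\partial_v\;,\qquad \bp_\lambda=\frac{1}{\lambda_v}\,\partial_v\;,
\end{equation}
and eq.~\eqref{eq:degeneracy} becomes
\begin{equation}\label{eq:deg2}
\bp_\phi\Pi=3L_v\;.
\end{equation}
The definition of $\Lambda$ then reads
\begin{equation}\label{eq:Lsol}
L=\lambda+h\Pi+\frac v3\,\bp_\phi\Pi\;.
\end{equation}
Let us introduce
\begin{equation}\label{eq:qdef}
q\coloneqq1+h\,\bp_\lambda\Pi\;.
\end{equation}
Applying $\bp_\lambda$ to eq.~\eqref{eq:Lsol}, and using $\bp_\lambda L=L_v\,\bp_\lambda v$, we obtain
\begin{equation}\label{eq:key}
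(\bp_\lambda v)\,\big(3L_v-\bp_\phi\Pi\big)=3q+\frac vh\,\bp_\phi q\;.
\end{equation}
The left-hand side vanishes by eq.~\eqref{eq:deg2}, and so
\begin{equation}\label{eq:transport}
v\,\bp_\phi q=-3hq\;.
\end{equation}
Equation~\eqref{eq:Lambdav} gives $q=-vL_{vv}/\Lambda_v\neq0$. We can thus define a function $t$ on phase space by
\begin{equation}\label{eq:qt}
q=\kappa e^{-3ht}\;,
\end{equation}
where $\kappa$ is any constant with the sign of $q$. By eq.~\eqref{eq:transport}, $\bp_\phi t=1/v$. It follows that $(t,\lambda)$ are also local coordinates, and that $\phi=\Phi(t,\lambda)$ for a function with $\Phi_t=v$.

It remains to recover $G_3$ and $K$. Let a dot denote $v\bp_\phi=v\partial_\phi+\Phi_{tt}\partial_v$, the derivative with respect to $t$ at fixed $\lambda$. From eq.~\eqref{eq:ell},
\begin{equation}\label{eq:dictionary}
\Pi_v=3vG_{3,v}+\hat\ell_{vH}\;,\qquad
L-h\Pi-\tfrac13\dot\Pi=K-v\dot G_3+\hat\ell-h\hat\ell_H-\tfrac13\dot{\hat\ell}_H\;,
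\end{equation}
where $\hat\ell$ and its derivatives are evaluated at $H=h$. Equations~\eqref{eq:qdef} and~\eqref{eq:Lsol} are therefore equivalent to
\begin{subequations}\label{eq:main}
\begin{align}
G_3&=-\frac13\int\frac{\dd v}{v}\,\bigg[\big(1-\kappa e^{-3ht}\big)\frac{\lambda_v}{h}+\hat\ell_{vH}\bigg]\;,\label{eq:G3}\\[0.4em]
K&=\lambda+v\big(vG_{3,\phi}+\Phi_{tt}G_{3,v}\big)-\hat\ell+h\hat\ell_H+\frac13\big(v\hat\ell_{\phi H}+\Phi_{tt}\hat\ell_{vH}\big)\;.\label{eq:K}
\end{align}
\end{subequations}
Here $t$, $\lambda$ and $\Phi_{tt}$ are regarded as functions of $(\phi,v)$, and the integral is taken at fixed $\phi$. Its integration function is immaterial, because $G_3\to G_3+f(\phi)$, $K\to K+2Xf'(\phi)$ changes $\mathcal{L}_H$ by a total derivative.

Conversely, take any $\Phi(t,\lambda)$ with $\Phi_t>0$ for which $(t,\lambda)\mapsto(\Phi,\Phi_t)$ is a diffeomorphism onto its image, and define $G_3$ and $K$ by eq.~\eqref{eq:main}. Then $(\phi,\lambda)$ are local coordinates with $\bp_\lambda v\neq0$, and eqs.~\eqref{eq:Lsol} and~\eqref{eq:qdef} hold with $q=\kappa e^{-3ht}$. The identity~\eqref{eq:key} used only these two equations. Its right-hand side now vanishes, which proves eq.~\eqref{eq:deg2}. Inserting this into eq.~\eqref{eq:Lsol} gives $\Lambda=\lambda$, so that eq.~\eqref{eq:deg2} is the degeneracy condition. Moreover, $h\Pi_v=(q-1)\lambda_v$ and $vL_{vv}=-q\lambda_v$, so the inequalities~\eqref{eq:nondeg} hold whenever $q\neq0,1$. Finally, a curve of constant $\lambda$ has $\dot v=-v\Lambda_\phi/\Lambda_v$, and hence solves eq.~\eqref{eq:onshell} with $\rho_\Lambda=\lambda$. We have proved our main result:

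\begin{quote}
\emph{Choose any $G_4(\phi,X)$ and $G_5(\phi,X)$, any constant $\kappa\neq0$, and any function $\Phi(t,\lambda)$ with $\Phi_t>0$ and $\Phi_t\Phi_{t\lambda}-\Phi_\lambda\Phi_{tt}\neq0$. Near any point with $\kappa e^{-3ht}\neq1$, eq.~\eqref{eq:main} defines a well-tempered theory, whose vacuum solutions are $H=h$, $\phi=\Phi(t,\rho_\Lambda)$. Every well-tempered Horndeski theory is locally of this form.}
\end{quote}

The argument never used the explicit form of $\hat\ell$. It therefore also covers any additional interaction whose reduced Lagrangian depends only on $(\phi,v,H)$, such as the teleparallel terms of Ref.~\cite{Tele}. To keep gravitational waves luminal one simply chooses $G_4=G_4(\phi)$ and $G_5=0$.

For constant $G_4$ and $G_5=0$, the special choice $\Phi=f(t)-\lambda/\sigma$ makes $t$ a function of $v$ alone. This gives the models with a linear potential $\sigma\phi$ solved in Ref.~\cite{Bernardo}. As a check, take $f\propto e^{3ht}$. Then $\lambda=\sigma(v/3h-\phi)$ and $q=v_1/v$ with $v_1$ constant, and eq.~\eqref{eq:main} yields
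\begin{equation}
G_3=-\frac{\sigma}{9h^2}\Big(\ln v+\frac{v_1}{v}\Big)\;,\qquad K=-\sigma\phi+\text{constant}\;,
\end{equation}
which is the original model of Appleby and Linder~\cite{AL,Variations}.

The function $q$ has a direct physical meaning. By eqs.~\eqref{eq:alphas} and~\eqref{eq:Lambdav}, on every well-tempered vacuum
\begin{equation}\label{eq:law}
q=\frac{\alpha_K}{\alpha_K+3\alpha_B}=\frac{\kappa}{a^3}\;,\qquad a=e^{ht}\;.
\end{equation}
For the shift symmetric cubic models, this is equivalent to a Riccati equation found in Ref.~\cite{Bernardo}, whose unknown equals $h\alpha_K/\alpha_B$. We see that it holds throughout Horndeski theory.

The braiding history itself is unrestricted. Indeed, for $G_4=\Mp^2/2$, $G_5=0$ and $\Phi=f(t)-\lambda/\sigma$, the relation $h\Pi_v=(q-1)\lambda_v$ becomes
\begin{equation}
\frac{\dd}{\dd t}\frac1v=\frac{\sigma(1-q)}{3h^2\Mp^2\,\alpha_B}\;.
\end{equation}
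Given any $\alpha_B(t)\neq0$ on a half-line $t\geq t_0$ where $q\neq1$, we choose the sign of $\sigma$ to make the right-hand side positive. Integration gives a positive, strictly decreasing $v=f'(t)$, and hence a theory that realises this history for every $\rho_\Lambda$.

For completeness, let us list the solutions of eq.~\eqref{eq:degeneracy} that violate eq.~\eqref{eq:nondeg}. Away from a nowhere dense set, each of $\Pi_v$, $L_{vv}$ and $\Lambda_v$ is locally either non-zero or identically zero, which leaves three cases.
\begin{enumerate}
\item If $\Pi_v\neq0$ and $L_{vv}\equiv0$, then $\Lambda_v\neq0$ and $q\equiv0$. The derivation goes through with $t$ defined by $\bp_\phi t=1/v$, and gives eq.~\eqref{eq:main} with $\kappa=0$. The scalar equation is an identity at $H=h$, as in Ref.~\cite{MNL}.
\item If $\Pi_v\neq0$ and $\Lambda_v\equiv0$, then eq.~\eqref{eq:degeneracy} says that $\Lambda$ is a constant, $\Lambda_*$. We call this the \emph{fixed branch}, since $H=h$ is a solution only when $\rho_\Lambda=\Lambda_*$.
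\item If $\Pi_v\equiv0$, then $ZL_{vv}=0$ and $Z_v=3L_{vv}$, which together force $L_{vv}\equiv0$. Thus $D=0$, and the scalar perturbation has no kinetic term at $H=h$.
\end{enumerate}

\subsection{Prescribing the kinetic term}
\label{sec:prescribed}

In Ref.~\cite{ELSZ} the function $K$ is specified in advance, and $G_3$ is the unknown. Let us examine that problem for arbitrary $K$, $G_4$ and $G_5$. Writing $\Lambda_0$ and $Z_0$ for the functions $\Lambda$ and $Z$ at $G_3=0$, we have
\begin{equation}\label{eq:LambdaG3}
\Lambda=\Lambda_0-3hv^2G_{3,v}+v^2G_{3,\phi}\;,\qquad Z=Z_0+9hvG_{3,v}-6vG_{3,\phi}\;.
\end{equation}
The fixed branch, $\Lambda=\Lambda_*$, is then a linear first order equation, whose characteristics are the lines of constant $u\coloneqq\phi+v/3h$. Its general solution is
\begin{equation}\label{eq:fixed}
G_3=\mathcal{F}(u)+\frac1{3h}\int^v\frac{\dd w}{w^2}\,\Big[\Lambda_0\Big(u-\frac{w}{3h},\,w\Big)-\Lambda_*\Big]\;,
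\end{equation}
with $\mathcal{F}$ arbitrary. In appendix~\ref{app} we show that for $K=X-V(\phi)$, $G_4=G_4(\phi)$ and $G_5=0$ this is exactly the family of Ref.~\cite{ELSZ}. That such models can lose the scalar from their Friedmann constraint at $H=h$ was noticed in Refs.~\cite{ELSZ,BH} (see also~\cite{Variations}). Here we find that this property characterises the family.

There are, however, other solutions for the same $K$. By eqs.~\eqref{eq:dictionary} and~\eqref{eq:LambdaG3}, the degeneracy condition is a quasi-linear second order equation for $G_3$, in which $G_{3,\phi\phi}$ has coefficient $v^2\Pi_v$. Suppose that $K$, $G_4$ and $G_5$ are analytic. On a line $\phi=\phi_0$, prescribe analytic functions $\Pi_v$ and $\Lambda$ of $v$ such that $\Pi_v$, $\Lambda_v$ and $\Lambda_v+h\Pi_v$ are non-zero. These data fix $G_3$, up to a constant, and $G_{3,\phi}$ on the line. The line is non-characteristic, so the Cauchy--Kovalevskaya theorem gives a unique analytic solution near it, and this obeys eq.~\eqref{eq:nondeg} by continuity. Hence \emph{every analytic choice of $K$, $G_4$ and $G_5$ has local well-tempered completions, labelled by two functions of one variable}. None of them belongs to the family~\eqref{eq:fixed}.

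\section{Properties of the de Sitter phase}
\label{sec:properties}

\subsection{Response to matter and vacuum energy}
\label{sec:response}

Well-tempering is often described as acting on the vacuum energy alone, because the sources enter the Hubble equation through $\rho+P$. We can test this description in complete generality. Consider a homogeneous linear perturbation of a well-tempered vacuum with $D\neq0$, in the presence of a conserved source $\delta\rho$, $\delta P$. The linearisation of eq.~\eqref{eq:pressure} and the background equation~\eqref{eq:scalar} give
\begin{subequations}
\begin{align}
\frac{\dd}{\dd t}\,\delta\ell_H&=3\big(L_\phi\delta\phi+L_v\delta v-h\,\delta\ell_H+\delta P\big)\;,\\
\frac{\dd}{\dd t}\big(L_v\delta\phi\big)&=(L_\phi-3hL_v)\delta\phi+L_v\delta v\;.
\end{align}
\end{subequations}
Thus $W\coloneqq\delta\ell_H-3L_v\delta\phi$ obeys $\dot W=-3hW+3\delta P$. Together with $\delta\dot\rho=-3h(\delta\rho+\delta P)$, this implies
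\begin{equation}\label{eq:Wdecay}
hW+\delta\rho\propto a^{-3}\;.
\end{equation}
On the other hand, $W=\Pi_v\delta v-Z\delta\phi-6M_*^2\delta H$. Writing $\delta\Lambda=\Lambda_\phi\delta\phi+\Lambda_v\delta v$, the degeneracy condition turns this into
\begin{equation}
hW=(q-1)\delta\Lambda-6hM_*^2\delta H\;.
\end{equation}
We eliminate $\delta\Lambda$ with the linearised constraint, $\delta\Lambda+6\Theta\,\delta H=\delta\rho$, and find
\begin{equation}
hW+\delta\rho=q\,\delta\rho-6hM_*^2\Big[q+\tfrac12(1-q)\alpha_B\Big]\delta H
=q\Big[\delta\rho-\frac{6hM_*^2D}{\alpha_K}\,\delta H\Big]\;.
\end{equation}
By eqs.~\eqref{eq:law} and~\eqref{eq:Wdecay}, the last bracket is constant. The general linear response is therefore
\begin{equation}\label{eq:response}
6h\,\delta H=g(t)\,\big[\delta\rho(t)+c\big]\;,\qquad g\coloneqq\frac{\alpha_K}{M_*^2D}\;,
\end{equation}
where $c$ is an integration constant, which vanishes if the system starts exactly on the vacuum.

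In general relativity one would have $g=1/\Mp^2$ and $c=0$. Here the coupling is time dependent, but it is still the same for every equation of state. In particular, \emph{$H=h$ is a linear attractor if and only if $g\to0$}. A shift of the vacuum energy is screened precisely when the coupling of the expansion rate to all homogeneous sources, matter included, dies away. This statement concerns the neighbourhood of the de Sitter phase, and does not preclude a matter era at $H\gg h$.

\subsection{Limits from gradient stability}
\label{sec:limits}

For the rest of the paper we take $G_4=G_4(\phi)$ and $G_5=0$, so that $M_*^2=2G_4$. With minimally coupled perfect fluid matter, the scalar is ghost-free if $D>0$, and its sound speed is given by~\cite{DFT,BS}
\begin{equation}\label{eq:cs}
\frac12H^2Dc_s^2=-aM_*^2\frac{\dd}{\dd t}\bigg(\frac{\Theta}{aM_*^4}\bigg)-\frac{\Theta^2}{M_*^4}-\frac{\rho+P}{2M_*^2}\;.
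\end{equation}
We call a solution \emph{stable} if $M_*^2$, $D$ and $c_s^2$ are positive.

We adapt an argument developed for non-singular cosmologies~\cite{LMR,Kobayashi}. Suppose that a solution is stable for all $t\geq t_0$, with $H>0$, $\rho+P\geq0$ and $M_*^2$ bounded away from zero. By eq.~\eqref{eq:cs}, $\omega\coloneqq\Theta/(aM_*^4)$ satisfies $\dot\omega<-aM_*^2\omega^2$. If $\omega\leq0$ at some time, then $\omega<0$ ever after. But $\dd\omega^{-1}/\dd t>aM_*^2$ would then make $\omega^{-1}$ positive within a finite time, a contradiction. Hence $\omega>0$, and integrating the same inequality gives
\begin{equation}\label{eq:Thetabound}
0<\Theta(t)<\frac{a(t)M_*^4(t)}{\int_{t_0}^t aM_*^2\,\dd t'}\;.
\end{equation}

Our first application is to the fixed branch. Although it has no solution with $H\equiv h$ when $\rho_\Lambda\neq\Lambda_*$, one may try to approach $H=h$ asymptotically, as in Ref.~\cite{ELSZ}. The function $-\mathcal{E}$ is quadratic in $H$, with first derivative $6\Theta$ and second derivative $6M_*^2$, and it equals $\Lambda_*$ at $H=h$. The exact constraint is therefore
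\begin{equation}
\rho-\Lambda_*=6\Theta(H-h)-3M_*^2(H-h)^2\;.
\end{equation}
If $H\to h$ and $M_*^2$ is also bounded above, eq.~\eqref{eq:Thetabound} shows that $\Theta$ is bounded at late times, and so $\rho\to\Lambda_*$. We conclude that \emph{on the fixed branch, no solution with $\rho+P\geq0$, $H\to h$ and $\rho\to\rho_\Lambda\neq\Lambda_*$ can remain stable with $M_*^2$ between two positive constants}. This covers every choice of the free functions in Ref.~\cite{ELSZ}. In the example studied there, $M_*^2=\Mp^2-m^2\phi^2/12h^2$ in fact becomes negative as $\phi$ grows.

Our second application is to phase transitions, which we model as in Refs.~\cite{AL,ELSZ} by a decreasing $\rho(t)$ with $\rho+P=-\dot\rho/3H$. Let $G_4=\Mp^2/2$, with $K$ and $G_3$ arbitrary, and put $\theta\coloneqq\Theta/\Mp^2$. Stability requires
\begin{equation}\label{eq:thetaineq}
\frac{\rho+P}{2\Mp^2}<-\dot\theta+\theta(H-\theta)\leq-\dot\theta+\frac{H^2}{4}\;.
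\end{equation}
Suppose that the solution spends $n$ e-folds at $H=h$ between $t_0$ and $t_1$, and that $H\leq H_{\max}$ between $t_1$ and $t_2$. Equation~\eqref{eq:Thetabound} gives $\theta(t_1)<h/(1-e^{-n})$ and $\theta(t_2)>0$. Integrating eq.~\eqref{eq:thetaineq}, and using $-\dot\rho\leq3H_{\max}(\rho+P)$, we find
\begin{equation}\label{eq:rate}
\rho(t_1)-\rho(t_2)<\frac{6\Mp^2hH_{\max}}{1-e^{-n}}+\frac32\Mp^2H_{\max}^3\,(t_2-t_1)\;.
\end{equation}
No cubic theory can therefore absorb a sudden drop $\Delta\rho_\Lambda\gg\Mp^2h^2$ while keeping $H\simeq h$ and remaining stable. A large drop must be spread out, at an average rate no greater than about $\frac32\Mp^2h^3$. We shall see in section~\ref{sec:transition} that the coefficient $\frac32$ cannot be reduced.

\section{An example}
\label{sec:example}

We now use the general solution to build a stable model. Let us choose
\begin{equation}\label{eq:choice}
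G_4=\frac{\Mp^2}{2}\;,\qquad G_5=0\;,\qquad \Phi=\Mp\bigg[\ln(3ht)+1-\frac{\lambda}{3\Mp^2h^2}\bigg]\;,\qquad 0<\kappa\leq\frac12\;,
\end{equation}
with $t>0$ and $\lambda\in\mathbb{R}$. Then $v=\Mp/t$, so these curves cover the whole half-plane. In terms of
\begin{equation}
x\coloneqq\frac{3h\Mp}{\sqrt{2X}}\;,\qquad q=\kappa e^{-x}\;,\qquad p\coloneqq1-q\;,
\end{equation}
we have $3ht=x$ and $\lambda=3\Mp^2h^2(1+\ln x-\phi/\Mp)$, and eq.~\eqref{eq:main} gives
\begin{equation}\label{eq:model}
K=3\Mp^2h^2\bigg[\ln x-\frac{1-\kappa e^{-x}}{x}-\frac{\phi}{\Mp}\bigg]\;,\qquad G_3=-\frac{\Mp}{3}\big(x+\kappa e^{-x}\big)\;.
\end{equation}

To describe general solutions of this theory, we write
\begin{equation}
H=h(1+\delta)\;,\qquad r\coloneqq\frac{\rho+P}{6\Mp^2h^2}\;,\qquad j\coloneqq p(1-x\delta)\;,
\end{equation}
without assuming $\delta$ to be small, and let a prime denote $(3h)^{-1}\dd/\dd t$. We have $\ell_v=-\Mp hj$ and $\ell_\phi=-3\Mp h^2$, so the Friedmann, scalar and Hubble equations are
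\begin{subequations}\label{eq:exeoms}
\begin{align}
\frac{\rho}{3\Mp^2h^2}&=(1+\delta)^2-p\delta+\ln x-\frac{\phi}{\Mp}\;,\\
j'&=1-(1+\delta)j\;,\\
\delta'&=\frac{j-px'}{2x}-r\;.
\end{align}
\end{subequations}
The first equation fixes $\phi$, and a constant $\rho_\Lambda$ appears nowhere else. All of the following results therefore hold for vacuum energy of any size and either sign. Using $j'=[q-\delta(p+qx)]x'-px\delta'$, the other two equations become
\begin{equation}\label{eq:flow}
x'=1+x\eta\;,\qquad \delta'=-\frac{B\delta+qr}{\Delta}\;,
\end{equation}
where
\begin{subequations}\label{eq:coeffs}
\begin{align}
\Delta&\coloneqq\tfrac12(1+q^2)-\delta(p+qx)\;,\\
B&\coloneqq\tfrac12(1-q^2-\delta pqx)-r(p+qx)\;,\\
\eta&\coloneqq\big[\delta\big(1-\tfrac12p^2+p\delta\big)-pr\big]/\Delta\;.
\end{align}
\end{subequations}
Finally, $\alpha_B=ph/H$ and $\theta=h(1+\delta-p/2)$, and eqs.~\eqref{eq:alphas} and~\eqref{eq:cs} give
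\begin{equation}\label{eq:exstab}
D=\frac{3\Delta}{(1+\delta)^2}\;,\qquad 3\Delta\,c_s^2=\tfrac12(1-q^2)+p\delta+3qx'-6\delta'-6r\;.
\end{equation}

\subsection{Screening the vacuum energy}

When $r=0$, eq.~\eqref{eq:flow} has the exact solution $\delta=0$, $x=3ht$, on which
\begin{equation}
\alpha_K=3q\;,\qquad \alpha_B=1-q\;,\qquad D=\frac32(1+q^2)\;,\qquad c_s^2=\frac{1+6q-q^2}{3(1+q^2)}\;.
\end{equation}
Since $0<q<\frac12$, we have $D>0$ and $\frac13<c_s^2<1$, the upper bound being equivalent to $(1-q)(1-2q)>0$. The vacuum is thus well-tempered, stable and subluminal for all $t>0$. Its Planck mass is constant, and its gravitational waves are luminal.

The coupling in eq.~\eqref{eq:response} is $g=2q/[\Mp^2(1+q^2)]$, which falls as $a^{-3}$, so the vacuum is a linear attractor. As a check, the linearisation of eq.~\eqref{eq:flow} is $\delta'=-[(1-q^2)\delta+2qr]/(1+q^2)$, which is also what one obtains by differentiating eq.~\eqref{eq:response}.

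\subsection{Adding matter}
\label{sec:matter}

We next show that stability and attraction persist in the nonlinear background equations. Consider the region
\begin{equation}\label{eq:box}
x\geq5\;,\qquad |\delta|\leq\frac1{50}\;,
\end{equation}
and any continuous source with $0\leq r\leq\frac1{20}$. For a mixture of dust and radiation $r$ decreases, so this condition need only be imposed initially. In the region~\eqref{eq:box} we have $q<0.004$ and $qx<0.02$, and eqs.~\eqref{eq:flow} and~\eqref{eq:coeffs} give in turn
\begin{equation}\label{eq:bounds}
\begin{gathered}
0.47<\Delta<0.53\;,\qquad 0.44<B<0.51\;,\qquad |\eta|<0.13\;,\\
|\delta'|<0.023\;,\qquad |qx'|<0.007\;.
\end{gathered}
\end{equation}
On the boundary $x=5$ we have $x'>0.35$. On the boundaries $|\delta|=\frac1{50}$ we have $B|\delta|>qr$, so $\delta'$ has the opposite sign to $\delta$. A solution that starts in the region therefore cannot leave it, and it exists for all future time because $|x'|<1+0.13x$. Furthermore, eqs.~\eqref{eq:exstab} and~\eqref{eq:bounds} give $|3\Delta c_s^2-\frac12+6r|<0.18$, and so
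\begin{equation}
D>0\;,\qquad 0<c_s^2<\tfrac12
\end{equation}
along the entire solution.

Now suppose that $r\to0$, as it does when matter dilutes. Since $B/\Delta>0.8$, the second of eqs.~\eqref{eq:flow} implies $\delta\to0$, and hence $\eta\to0$. For any fixed $x_1$, we then have $x'>\frac12$ at late times whenever $x\leq x_1$, and so $x\to\infty$. Every such solution thus tends to $H=h$, with $c_s^2\to\frac13$.

\subsection{Passing through a phase transition}
\label{sec:transition}

The preceding argument made no assumption about the time dependence of $r$ within its allowed range, or about its integral. It therefore applies to a phase transition with an arbitrarily large total drop in $\rho_\Lambda$, provided that $r\leq\frac1{20}$ throughout. The Hubble rate stays within two per cent of $h$, the scalar stays stable and subluminal, and $H\to h$ once the transition has ended.

By reducing $\kappa$ we can approach the limit~\eqref{eq:rate}. Fix any $r_0<\frac1{12}$, set $\kappa=\epsilon^2$, and consider the region $x\geq5$, $|\delta|\leq\epsilon$. There $q$ and $qx$ are $O(\epsilon^2)$. Uniformly in this region and for $0\leq r\leq r_0$,
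\begin{equation}
\Delta=\tfrac12+O(\epsilon)\;,\quad B=\tfrac12-r+O(\epsilon)\;,\quad \eta=-2r+O(\epsilon)\;,\quad c_s^2=\frac{1-12r}{3}+O(\epsilon)\;.
\end{equation}
For small $\epsilon$, we have $x'=1-10r+O(\epsilon)>0$ at $x=5$, and $B\epsilon>qr$ at $|\delta|=\epsilon$. The region is again invariant, and all solutions in it are stable. We may therefore start on the exact vacuum, raise $r$ smoothly to $r_0$, and hold it there for as long as we wish. The vacuum energy then falls at the rate
\begin{equation}
-\dot\rho=18\,r_0(1+\delta)\Mp^2h^3\;,
\end{equation}
while $H\leq(1+\epsilon)h$. Letting $r_0\to\frac1{12}$ and $\epsilon\to0$ shows that the coefficient $\frac32$ in eq.~\eqref{eq:rate} is optimal.

\section{Conclusions}
\label{sec:conclusions}

We have solved the well-tempering condition for the full Horndeski theory with a rolling scalar on a spatially flat background. The general local solution is eq.~\eqref{eq:main}, and it reduces model building to a choice of how the scalar should move at each value of the vacuum energy. The shift symmetric models of Ref.~\cite{Bernardo} correspond to histories that differ only by a translation of $\phi$. The models of Ref.~\cite{ELSZ} lie on the fixed branch, where stable screening with a Planck mass bounded above and away from zero is impossible. All well-tempered vacua obey the law~\eqref{eq:law} and the response formula~\eqref{eq:response}. The model~\eqref{eq:model} shows that they can be stable and attracting for every vacuum energy, and can absorb a changing vacuum energy at a sustained rate arbitrarily close to the largest that any cubic theory allows.

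Several questions remain. Our example concerns the late universe, and we have not shown that it connects to realistic radiation and matter eras. Its braiding is of order one, so its behaviour near local sources needs to be examined, as do its strong coupling scale and its radiative corrections. It would also be useful to know how far the bound~\eqref{eq:rate} can be relaxed by a varying $G_4$ or by $G_5$. Since eq.~\eqref{eq:main} leaves both functions free, these questions can now be asked of the whole class of well-tempered theories.

\appendix
\section{Recovering the canonical solution for $G_3(\phi,X)$}
\label{app}

For $K=X-V(\phi)$, $G_4=G_4(\phi)$ and $G_5=0$, eq.~\eqref{eq:defs} gives
\begin{equation}
\Lambda_0=-X-V+6h^2G_4+6hvG_4'\;,
\end{equation}
where a prime now denotes the derivative of a function with respect to its argument. The solution of Ref.~\cite{ELSZ} is
\begin{equation}\label{eq:ELSZ}
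G_3=-\frac{X-V}{3hv}-\frac{2hG_4}{v}+\frac{a_0h}{v}+\frac23\mathcal{G}'(u)\ln\frac{X}{\mu^4}
-\frac43\int_0^1\frac{\mathcal{G}'(u)-\mathcal{G}'(\tilde u)}{1-s}\,\dd s+\mathcal{F}(u)\;,
\end{equation}
with $\mathcal{G}=G_4+V/12h^2$, $\tilde u=\phi+sv/3h$, and constants $a_0$ and $\mu$. We apply the operator $\mathcal{D}\coloneqq\partial_v-(3h)^{-1}\partial_\phi$, for which $\mathcal{D}u=0$ and $\mathcal{D}\tilde u=(s-1)/3h$. The first three terms contribute
\begin{equation}
-\frac1{6h}-\frac{V}{3hv^2}-\frac{V'}{9h^2v}+\frac{2hG_4}{v^2}+\frac{2G_4'}{3v}-\frac{a_0h}{v^2}\;,
\end{equation}
while the logarithm and the integral contribute
\begin{equation}
\frac{4\mathcal{G}'(u)}{3v}-\frac{4}{9h}\int_0^1\mathcal{G}''(\tilde u)\,\dd s=\frac{4\mathcal{G}'(\phi)}{3v}=\frac{4G_4'}{3v}+\frac{V'}{9h^2v}\;.
\end{equation}
Adding these, we find $3hv^2\,\mathcal{D}G_3=\Lambda_0-3a_0h^2$. By eq.~\eqref{eq:LambdaG3}, $\Lambda$ is therefore the constant $3a_0h^2$ for every $V$, $G_4$ and $\mathcal{F}$. Two solutions with the same constant differ by a function of $u$, so eq.~\eqref{eq:ELSZ} is precisely the fixed branch~\eqref{eq:fixed}, with $\Lambda_*=3a_0h^2$.

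\end{document}
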